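\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{reduction}{Reduction Rule}

\newcommand{\probMC}{\textsc{Enum MC}\xspace}
\newcommand{\probMinMC}{\textsc{Enum Minimal MC}\xspace}
\newcommand{\probMaxMC}{\textsc{Enum Maximal MC}\xspace}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sol}{\mathsf{Sol}}

\title{Enumeration Kernels for Matching Cuts,\\ One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovach, Komusiewicz, Kratsch, and Le [J.~Comput.\ Syst.\ Sci.\ 2022] introduced
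fully-polynomial and polynomial-delay enumeration kernels. For the enumeration of matching
cuts, they obtained kernels with $\Oh(k^2)$ vertices when $k$ is the vertex cover number and
with $\Oh(k)$ vertices when $k$ is the feedback edge number. We give short proofs of these
results. Each of our reduction rules removes one vertex, and one depth-first search does all
the lifting. For the vertex cover number, two local rules handle all, minimal, and maximal
matching cuts together, and no vertex cover is computed. For the feedback edge number, a map
from binary words of length six to words of length five replaces both a long case analysis
and the use of Courcelle's enumeration theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}
Data reduction for an enumeration problem has two parts. One algorithm shrinks the instance,
and another lifts each solution of the small instance to a set of solutions of the original
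one. Creignou et al.~\cite{CMMSV} formalized this scheme, allowing the lifting to run with
\FPT delay. Golovach, Komusiewicz, Kratsch, and Le~\cite{GKKL} required polynomial time or
polynomial delay instead, which gives \emph{fully-polynomial} and \emph{polynomial-delay
enumeration kernels}, respectively.

Their test case consists of the problems \probMC, \probMinMC, and \probMaxMC, which ask for
all, all minimal, and all maximal matching cuts of a graph. Their central kernelization theorem
concerns graphs of vertex cover number $k$. It says that \probMinMC has a fully-polynomial
enumeration kernel, and that the other two problems have polynomial-delay enumeration kernels,
all with $\Oh(k^2)$ vertices. The proof compares the input graph directly with the finished
kernel. This calls for an equivalence relation on edge sets and a recursive algorithm that
lists an equivalence class. For the feedback edge number, the same plan takes several pages.

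\paragraph{Our results.}
We reprove the vertex cover theorem (Theorem~\ref{thm:vc}) by comparing only graphs that differ
by one vertex. One rule deletes a vertex that has a twin and degree at most one; a solution
then lifts to itself and to its image under the exchange of the twins. The other rule deletes a
vertex without changing any matching cut. We need no approximate vertex cover, marking
procedure, or auxiliary graphs, and the three problems share one lifting algorithm. The bound
on the number of vertices drops from $6k^2+k+1$ to $(3k^2+k)/2+2$. Since the rules do not
mention the parameter, the same algorithm also gives the kernels of~\cite{GKKL} for
neighborhood diversity.

Two more rules give both kernels of~\cite{GKKL} for the feedback edge number
(Theorem~\ref{thm:fen}). We also shorten the proof that enumeration kernels characterize \FPT
enumeration (Theorem~\ref{thm:char}); there we keep the original argument and remove one step.
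Table~\ref{tab:overview} lists the statements. No result of~\cite{GKKL} is used in our proofs.

\begin{table}[ht]
\caption{The kernels obtained here. Theorem numbers for~\cite{GKKL} are those of its arXiv
version.}\label{tab:overview}
\begin{center}\small
\begin{tabular}{l|l|l|l|l}
Parameter $k$ & Matching cuts & Vertices & In~\cite{GKKL} & Here\\ \hline
vertex cover number & all, min., max. & $(3k^2+k)/2+2$ & Thm.~5 & Thm.~\ref{thm:vc}\\
neighborhood diversity & all, min., max. & $3k$ & Thm.~8 & Cor.~\ref{cor:nd}\\
feedback edge number & all, min. & $17k+31$ & Thms.~11, 13 & Thm.~\ref{thm:fen}
\end{tabular}
\end{center}
\end{table}

\paragraph{Related work.}
The choice of what to keep in the kernels comes from~\cite{GKKL}. For the vertex cover number,
this is one leaf per vertex and three common neighbors per pair. For the feedback edge number,
it is one pendant edge and paths of length five, on which the end edges and the parity of a cut
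are recorded. That no matching cut splits a triangle or a $K_{2,3}$ is standard
(see, e.g.,~\cite{KM}). Running the lifting algorithms of individual rules in reverse order is
also a known device. Bougeret et al.~\cite{BGSS} use it for \textsc{Vertex Cover}, and the
resulting traversal resembles reverse search~\cite{AF}. Our contribution is the formulation by
one-vertex rules and the explicit maps showing that they are safe.

The only other proof of the vertex cover theorem known to us is the case $d=1$ of three
theorems of Komusiewicz and Majumdar~\cite{KM} on the more general $d$-cuts. Enumeration
kernels have also been found for matching multicuts~\cite{GJMS} and long paths~\cite{KMS}, and
a less restrictive model was proposed by Bougeret, Gomes, and Sau~\cite{BGS}. We work with the
original definitions of~\cite{GKKL}.

\paragraph*{Graph notation.}
Graphs are finite and simple, and $G$ has $n$ vertices and $m$ edges. We write $N(v)$, $N[v]$,
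and $d(v)$ for the open neighborhood, closed neighborhood, and degree of $v$. A \emph{leaf} is
a vertex of degree one, and its edge is \emph{pendant}. An edge set \emph{covers} the
end-vertices of its edges. If $\{A,B\}$ is a partition of $V(G)$ into two nonempty
\emph{sides}, then the set $E(A,B)$ of edges between them is an \emph{edge cut}. It is a
\emph{matching cut} if it is also a matching. Thus solutions are edge sets, and $\emptyset$ is
a matching cut exactly when $G$ is disconnected. The words \emph{minimal} and \emph{maximal}
refer to inclusion among the matching cuts of $G$.

\paragraph*{Organization of the paper.}
Section~\ref{sec:basics} contains the definitions, the characterization theorem, and the
lifting lemma. Sections~\ref{sec:vc} and~\ref{sec:fen} treat the vertex cover number and the
feedback edge number, and Section~\ref{sec:concl} concludes.

\section{Enumeration Kernels and Safe Reduction Rules}\label{sec:basics}
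A \emph{parameterized enumeration problem} $\Pi$ assigns to each instance $x$ a computable
finite set $\sol(x)$ of solutions and a parameter $\kappa(x)\in\mathbb{N}$, which is supplied
with $x$ or computable in polynomial time. An enumeration algorithm lists $\sol(x)$
deterministically and without repetition. Its \emph{delay} is the longest time it runs without
an output, including the periods before the first output and after the last one. It is an
\emph{\FPT enumeration} algorithm (an \emph{\FPT-delay} algorithm) if its total time (its
delay) is at most $f(\kappa(x))\,|x|^{\Oh(1)}$ for a computable $f$. In
Definition~\ref{def:kernel} and Theorem~\ref{thm:char}, polynomial bounds are in
$|x|+\kappa(x)$; for a parameter given in unary, they are polynomial in $|x|$.

\begin{definition}[\cite{GKKL}]\label{def:kernel}
A \emph{fully-polynomial} (\emph{polynomial-delay}) \emph{enumeration kernel} of computable
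\emph{size} $g$ for $\Pi$ consists of two algorithms.
\begin{itemize}
\item[(i)] The \emph{kernelization algorithm} turns $x$, in polynomial time, into an instance
$y$ of $\Pi$ with $|y|+\kappa(y)\le g(\kappa(x))$.
\item[(ii)] The \emph{solution-lifting algorithm}, given $x$, $y$, and $s\in\sol(y)$, lists a
nonempty set $S_s$ in polynomial time (with polynomial delay), where the polynomial may also
depend on $|y|+\kappa(y)$. Every solution of $x$ lies in exactly one $S_s$, and these sets
contain nothing else.
\end{itemize}
\end{definition}

The proof of the next theorem follows~\cite{GKKL}, except that the kernelization algorithm
there searches for a small instance with few enough solutions. As the theorem asserts only the
existence of a kernel, one such instance can be fixed in advance. The later sections do not
depend on this theorem.

\begin{theorem}[\cite{GKKL}]\label{thm:char}
A fully-polynomial (polynomial-delay) enumeration kernel for $\Pi$ exists exactly when $\Pi$
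has an \FPT enumeration (\FPT-delay) algorithm. One of constant size exists exactly when $\Pi$
has a polynomial-time (polynomial-delay) algorithm.
\end{theorem}

\begin{proof}
Given a kernel, compute $y$ and $\sol(y)$, and lift the solutions one after another. The time
to compute $\sol(y)$, and hence also $|\sol(y)|$, is bounded by a computable function of
$g(\kappa(x))$. Since no $S_s$ is empty, this gives all the claimed algorithms.

Conversely, let $\mathcal{E}$ be an enumeration algorithm. Fix an instance $y_0$ without
solutions, and an instance $y_1$ whose solution set $\{s_1,\dots,s_r\}$ has the least possible
positive size. These are constants of $\Pi$; if one of them does not exist, it is never needed.
Suppose first that $\mathcal{E}$ has polynomial time (delay). Run it on $x$ until it outputs a
solution or halts, and return $y_1$ or $y_0$ accordingly. For $i<r$, lift $s_i$ to the $i$-th
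output of $\mathcal{E}$ on $x$, and lift $s_r$ to all the remaining outputs. These sets are
nonempty by the choice of $r$, and listing one of them skips fewer than $r$ outputs. This is a
kernel of constant size.

Now let the time (delay) be $f(k)|x|^{\Oh(1)}$, where $k=\kappa(x)$. Take a machine that writes
$f(k)$ in unary, and let $T(k)$ be its running time, which is computable. Both algorithms first
run this machine for $|x|$ steps. If it halts, then $f(k)\le|x|$ and the preceding construction
applies. Otherwise $|x|<T(k)$, so we return $x$ and lift each solution to itself.
\end{proof}

From now on, $\sol(G)$ is the solution set of one of the three matching cut problems. Each of
our reduction rules can be tested and applied in polynomial time, and it replaces $G$ by a
graph $G'$ with one vertex fewer. We call the rule \emph{safe} for the problem if each
application comes with a surjection
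\[
\varphi\colon\sol(G)\to\sol(G')
\]
such that $\varphi^{-1}(M)$ can be computed in polynomial time for any given $M\in\sol(G')$.

\begin{lemma}\label{lem:chain}
Let $H$ be obtained from $G$ by exhaustively applying a fixed finite set of safe rules in a
deterministic order. Then $\sol(G)$ has a partition into nonempty sets $S_M$, $M\in\sol(H)$,
such that $S_M$ can be listed with polynomial delay from $G$ and $M$.
\end{lemma}

\begin{proof}
Recompute the sequence $G=G_0,G_1,\dots,G_t=H$, where $t\le n$. Consider the rooted forest
whose nodes on level $i$ are the solutions of $G_i$ and whose parent maps are the
surjections~$\varphi$. Its roots are the solutions of $H$. By surjectivity, its childless nodes
are exactly the solutions of~$G$. Let $S_M$ consist of those in the tree with root $M$. A
depth-first search from $M$ lists $S_M$. It makes at most $2t$ consecutive moves without an
output, and each move takes polynomial time.
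\end{proof}

\section{Enumeration Kernels for the Vertex Cover Number}\label{sec:vc}
The \emph{vertex cover number} of $G$ is the least size of a vertex set meeting every edge. We
use the following two rules.

\begin{reduction}\label{rule:twin}
If $n\ge3$ and there are distinct vertices $u,v$ with $N(u)=N(v)$ and $d(v)\le1$, then
delete~$v$.
\end{reduction}

\begin{reduction}\label{rule:tied}
If $d(v)\ge2$ and $|N[x]\cap N[y]|\ge4$ for all distinct $x,y\in N(v)$, then delete~$v$.
\end{reduction}

\begin{observation}\label{obs:leaf}
Suppose that $v$ is a leaf, or that $v$ is isolated and $G-v$ is disconnected. Then the
matching cuts of $G-v$ are exactly the matching cuts of $G$ that do not cover $v$.
\end{observation}

Indeed, a leaf is uncovered exactly when it is placed on the side of its neighbor. An isolated
vertex has no effect on the nonempty edge cuts, and in that case both graphs have the empty one.

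\begin{lemma}\label{lem:twin}
Rule~\ref{rule:twin} is safe for all three problems, with $\varphi^{-1}(M)=\{M,\sigma(M)\}$,
where $\sigma$ is the automorphism of $G$ that exchanges $u$ and $v$ and fixes all other
vertices.
\end{lemma}

\begin{proof}
For a matching cut $M$ of $G$, obtain $\varphi(M)$ by replacing the edge at $v$, if $M$ has
one, by the edge at $u$. A matching cannot cover both $u$ and $v$, so $\varphi(M)$ is $M$ or
$\sigma(M)$. By Observation~\ref{obs:leaf}, $\varphi$ maps the matching cuts of $G$ onto those
of $G-v$, with the stated preimages.

The map $\varphi$ preserves inclusion and cardinality, hence proper inclusion, and it fixes
every matching cut of $G-v$. Such a cut is therefore minimal (maximal) in $G-v$ if and only if
it is minimal (maximal) in $G$. The automorphism $\sigma$ preserves both properties as well.
So $M$ is a solution of $G$ if and only if $\varphi(M)$ is a solution of $G-v$.
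\end{proof}

\begin{lemma}\label{lem:tied}
Rule~\ref{rule:tied} does not change the set of matching cuts. In particular, it is safe for
all three problems, with $\varphi$ the identity.
\end{lemma}

\begin{proof}
In any graph, if $E(A,B)$ is a matching cut, $x\in A$, and $y\in B$, then
\[
|N[x]\cap N[y]|\le|N(x)\cap B|+|N(y)\cap A|\le2 .
\]
The closed neighborhoods of two neighbors of $v$ share at least three vertices even in $G-v$.
Hence a partition defining a matching cut of $G$ or of $G-v$ has all of $N(v)$ on one side.
In~$G$, this side also contains $v$, because $d(v)\ge2$. Removing $v$ from this side, or adding
it, gives a partition of the other graph with the same edge cut.
\end{proof}

\begin{theorem}\label{thm:vc}
Parameterized by the vertex cover number $k$, \probMinMC has a fully-polynomial enumeration
kernel, and \probMC and \probMaxMC have polynomial-delay enumeration kernels. Each has at most
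$(3k^2+k)/2+2$ vertices.
\end{theorem}

\begin{proof}
Apply Rules~\ref{rule:twin} and~\ref{rule:tied} exhaustively and return the resulting graph
$H$. As an induced subgraph of $G$, it has a vertex cover $X$ with $|X|\le k$. To bound its
size, we may assume $|V(H)|\ge3$. Consider the vertices outside $X$, all of whose neighbors lie
in $X$. By Rule~\ref{rule:twin}, at most $k+1$ of them have degree at most one. By
Rule~\ref{rule:tied}, each of the others lies in a set $N_H[x]\cap N_H[y]$ of size at most
three, for some distinct $x,y\in X$. Thus
\[
|V(H)|\le k+(k+1)+3\binom{k}{2}=\frac{3k^2+k}{2}+1 .
\]
Lemmas~\ref{lem:chain}--\ref{lem:tied} give polynomial-delay lifting for all three problems.

For \probMinMC, the sets $S_M$ are small. If $|M|=1$, then $|S_M|\le m$, since lifting
preserves cardinality. A minimal matching cut of any other size contains no pendant edge,
because a pendant edge alone is a matching cut. It is then fixed by $\sigma$ at every step, and
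$S_M=\{M\}$. In both cases, polynomial delay means polynomial total time.
\end{proof}

The \emph{neighborhood diversity} of a graph is the least number of classes in a partition of
its vertices such that each class is a clique or an independent set whose members have the same
neighbors outside the class.

\begin{corollary}\label{cor:nd}
If $G$ has neighborhood diversity $k$, then the same algorithm returns at most $3k$ vertices.
Hence all three kernels also exist for this parameter.
\end{corollary}

\begin{proof}
Suppose that $H$ retains a set $U$ of four vertices of one class, and let $v\in U$. If
$d_H(v)\le1$, then $U$ is independent and Rule~\ref{rule:twin} applies. Otherwise
Rule~\ref{rule:tied} applies, since $U\subseteq N_H[x]$ for every neighbor $x$ of $v$.
\end{proof}

\section{Enumeration Kernels for the Feedback Edge Number}\label{sec:fen}
The \emph{feedback edge number} of a graph with $c$ components is $m-n+c$. We keep
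Rule~\ref{rule:twin}, which disposes of isolated vertices, and add two rules. None of the three
changes the parameter.

\begin{reduction}\label{rule:leaf}
If $G$ has distinct pendant edges $e$ and $f$, then delete a leaf $v$ incident to $e$.
\end{reduction}

\begin{reduction}\label{rule:path}
If $G$ has a path $P$ with six edges whose five inner vertices have degree two, then contract
an edge of $P$.
\end{reduction}

\begin{lemma}\label{lem:leaf}
Rule~\ref{rule:leaf} is safe for \probMC and \probMinMC.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:leaf}, the matching cuts of $G$ that avoid $e$ are those of $G-v$; one
of them is $\{f\}$. Moving $v$ to the other side affects only $e$. Hence the matching cuts
containing $e$ are $\{e\}$ and the matchings of the form $M\cup\{e\}$, where $M$ is a nonempty
matching cut of $G-v$. For \probMC, we can therefore take $\varphi(\{e\})=\{f\}$ and
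$\varphi(M)=M\setminus\{e\}$ for $M\ne\{e\}$.

For \probMinMC, if $G$ is disconnected, then both solution sets are $\{\emptyset\}$. Otherwise
$\sol(G)=\sol(G-v)\cup\{\{e\}\}$ and $\{f\}\in\sol(G-v)$, so the same formula works.
\end{proof}

\begin{lemma}\label{lem:path}
Rule~\ref{rule:path} is safe for \probMC and \probMinMC.
\end{lemma}

\begin{proof}
Let $G'$ be the new graph and $P'$ the shortened path. Write an edge set of $G$ (of $G'$) as
$(R,w)$, where $R$ is its part outside the path and the binary word $w$ of length six (five)
marks its edges along the path. In a matching, $w$ is \emph{admissible}, that is, it has no two
consecutive ones. For an admissible word $w$ of length six, obtain $\psi(w)$ by replacing the
leftmost $00$ by $0$. This leaves only the two alternating words, for which we set
\[
\psi(010101)=00001\qquad\text{and}\qquad\psi(101010)=10000 .
\]
The word $\psi(w)$ is admissible, and it has the same first letter, last letter, and parity of
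the number of ones as $w$. It is all zeros if and only if $w$ is. Moreover, every admissible
word of length five has a non-alternating preimage, obtained by doubling its first $0$.

For $M=(R,w)$ with $w$ admissible, put $\varphi(M)=(R,\psi(w))$. As the end letters agree, $M$
is a matching if and only if $\varphi(M)$ is. The same holds for being an edge cut. If one of
the sets is empty, then both are, and $G$ is connected if and only if $G'$ is. Otherwise,
assign sides to all vertices except the inner ones of the path. This assignment extends so as
to cut exactly the marked edges of the path if and only if their number is odd when the ends of
the path are on different sides, and even when they are not. The condition is the same for $w$
and $\psi(w)$. So $\varphi$ maps the matching cuts of $G$ onto those of $G'$, and preimages are
found by trying all admissible words of length six. This settles \probMC.

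A minimal matching cut $M$ never has an alternating word, since two of the three marked edges
would already cut off two adjacent inner vertices of $P$. For any other admissible word,
$G'-\varphi(M)$ arises, up to isomorphism, from $G-M$ by contracting an edge, so these graphs
have equally many components. Recall that an edge cut of a connected graph is minimal exactly
when its removal leaves two components~\cite{Diestel}. As subsets of matchings are matchings,
a matching cut is thus minimal if and only if it is empty, or the graph is connected and
removing the cut leaves two components. Hence, for a matching cut $M$ with a non-alternating
word, $M$ is minimal if and only if $\varphi(M)$ is. For \probMinMC, we therefore use the same
map and try only the non-alternating words.
\end{proof}

\begin{theorem}\label{thm:fen}
Parameterized by the feedback edge number $k$, \probMC and \probMinMC have polynomial-delay
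enumeration kernels with at most $17k+31$ vertices.
\end{theorem}

\begin{proof}
Apply Rules~\ref{rule:twin}, \ref{rule:leaf}, and~\ref{rule:path} exhaustively and return the
resulting graph $H$. By Lemmas~\ref{lem:chain}, \ref{lem:twin}, \ref{lem:leaf},
and~\ref{lem:path}, it remains to bound its size. Assume that $H$ has at least three vertices,
and let $c\ge1$ be its number of components. Then $H$ has at most one isolated vertex. It also
has at most one pendant edge, and so at most two leaves. These vertices contribute at least
$-4$ to
\begin{equation}\label{eq:deg}
\sum_{v\in V(H)}(d_H(v)-2)=2(k-c),
\end{equation}
so at most $2(k-c)+4$ vertices have degree at least three. Let $Y$ consist of the vertices of
degree other than two and one vertex of each component that is a cycle. Then
$|Y|\le2(k-c)+7+c\le2k+6$.

Each component of $H-Y$ is a path joined to $Y$ by exactly two edges. It has at most five
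vertices, as otherwise Rule~\ref{rule:path} would apply to its first six vertices preceded by a
vertex of $Y$. By~\eqref{eq:deg}, the degrees in $Y$ sum to $2(|Y|+k-c)$, so there are at most
$|Y|+k-c\le3k+5$ such paths. Altogether, $|V(H)|\le2k+6+5(3k+5)=17k+31$.
\end{proof}

\section{Conclusion}\label{sec:concl}
Four one-vertex rules and one depth-first search give the kernels of Golovach et
al.~\cite{GKKL} for the vertex cover number, the neighborhood diversity, and the feedback edge
number. We have not revisited their kernels for the twin-cover number, modular width, and
clique partition number, or their bounds on the number of matching cuts.

They left open whether \probMaxMC has a polynomial-delay enumeration kernel of polynomial size
for the feedback edge number. Our argument does not answer this, because the map in
Lemma~\ref{lem:leaf} need not preserve maximality. By Lemma~\ref{lem:chain}, it would suffice
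to find rules that are safe for that problem and shrink pendant trees and long paths to a total
size polynomial in $k$.

\end{document}
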